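\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On Sets Whose Subset Sums Almost Fill a Cyclic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $n$ residues whose $2^n$ subset sums are distinct modulo $N=2^n+t$. Such sets were known completely for $t\le 3$.

We describe all of them for every fixed $t$ and all large $n$, and we find an asymptotic formula for their number. We also prove the modular version of the Erd\H{o}s distinct subset sums conjecture proposed by Cambie, Gao, Kim and Liu: for large $n$, the set $A$ meets $[N/3,2N/3]$. For odd $t$ this holds even when $t$ grows like a small power of $N$.

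The main ingredient is an inverse theorem, obtained by testing a product of cyclotomic numbers against Riesz products. Modulo the odd part of $N$, all but $O(\log 2t)$ elements $a\in A$ satisfy $2a\in\pm A$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\{a_0,\dots,a_{n-1}\}$ be a subset of $\Z/N\Z$, and let
\[
\FS(A)\coloneqq\Big\{\sum_{i\in I}a_i:\ I\subseteq\{0,\dots,n-1\}\Big\}
\]
be its set of subset sums. We call $A$ \emph{sum-distinct} if $|\FS(A)|=2^n$. In that case $N=2^n+t$, where $t\ge0$ is the number of residues missed by $\FS(A)$. This paper is about the following question:
\begin{center}
\textit{Which sets are sum-distinct when $t$ is small compared with $N$?}
\end{center}

For sets of positive integers with distinct subset sums, Erd\H{o}s asked whether the largest element must be at least a constant times $2^n$. This was disproved in 2026 (see \cite{AB}).

The modular problem was studied by Cambie, Gao, Kim and Liu \cite{CGKL}. Representing residues by positive integers, they conjectured that $\max A\ge N/3$ when $t$ is fixed and $n$ is large \cite[Conjecture 1.1]{CGKL}. They proved that $\max A\ge(1/3-o(1))N$, and that no constant larger than $1/3$ works for all $t$. They also classified the sum-distinct sets for $t\le3$, which settles the conjecture in those cases. For $t=3$ they use a theorem of Glaudo and Kravitz \cite{GK} on recovering a set from its subset sums.

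For larger $t$ they asked three questions.
\begin{enumerate}
\item Is the number of sum-distinct sets $O_t(N^{2+v_2(t)})$, where $v_2$ is the $2$-adic valuation?
\item For odd $t$, is each of them a ``perturbation'' of the powers of $2$?
\item For even $t$, does the same hold unless the set contains $N/2$ or has exactly one odd element?
\end{enumerate}
Johnson \cite{J} recently used divisor chains to show that the answer to the first question is negative when the odd part of $t$ is composite.

Let us look at some examples. Changing signs of elements only translates $\FS(A)$, and multiplying by a unit only dilates it. Hence $\{\pm\lambda 2^i\}_{0\le i<n}$ is sum-distinct for every unit $\lambda$. One may also multiply each $2^i$ by an odd number $m_i$. The subset sums then remain distinct modulo $2^n$, and the following rule ensures that they remain distinct modulo $2^n+t$.

\begin{definition}\label{def:admissible}
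Let $t\ge1$ be odd. Given odd positive integers $m_0,\dots,m_{n-1}$, set $T_0\coloneqq\{t\}$ and
\[
T_{i+1}\coloneqq\Big\{\frac e2:\ e\in T_i\text{ even}\Big\}\cup\Big\{\frac{e-m_i}2,\frac{e+m_i}2:\ e\in T_i\text{ odd}\Big\}.
\]
The sequence $(m_i)$ is \emph{$t$-admissible} if, for each $i<n$, no odd element of $T_i$ is smaller than $m_i$.
\end{definition}

\begin{remark*}
For an odd prime $p$, let $\kappa(p)$ be the number of $p$-admissible sequences of length $n$ with $m_0<p$. It is independent of $n$ once $n$ is large (see Lemma~\ref{lem:walks}). For $p=5$ these sequences are
\[
(1,1,1,1,\dots),\qquad(3,1,1,1,\dots),\qquad(1,3,1,1,\dots).
\]
The first values are $\kappa(3)=1$, $\kappa(5)=3$ and $\kappa(7)=7$.
\end{remark*}

Our first result says that for odd $t$ there are no other examples. In all statements $C$ is an absolute constant, $N=2^n+t$, and $A$ is an $n$-element subset of $\Z/N\Z$. For $t\ge1$ we write $v=v_2(t)$, and we denote by $t'$ and $N'$ the odd parts of $t$ and $N$.

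\begin{theorem}[Classification for odd $t$]\label{thm:odd}
Let $t$ be odd and $n\ge C\log^2(2t)$. Then $A$ is sum-distinct if and only if
\[
A=\{\pm\lambda 2^im_i:\ 0\le i<n\}
\]
for a unit $\lambda$, a $t$-admissible sequence $(m_i)$, and a choice of one sign for each $i$.
\end{theorem}

For even $t$, admissible sequences are replaced by \emph{carry systems}, which obey the same rule in a group that may have torsion (Definition~\ref{def:carry}). A \emph{chain} of length $L$ is a set of $L$ elements of the form $\{\alpha,2\alpha,\dots,2^{L-1}\alpha\}$.

\begin{theorem}[Classification for even $t$]\label{thm:even}
Let $t\ge2$ be even and let $n$ be large in terms of $t$. Then $A$ is sum-distinct if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $N/2\in A$, and the other elements reduce to a sum-distinct set of $n-1$ residues modulo $N/2$.
\item[(ii)] $A$ has exactly one odd element, and the halves of the others form a sum-distinct set modulo $N/2$.
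\item[(iii)] $A$ comes from a carry system.
\end{enumerate}
A sum-distinct set satisfying neither \textup{(i)} nor \textup{(ii)} is, up to signs, a union of at most $2t-1$ chains.
\end{theorem}

These two theorems give precise answers to the second and third questions (see also Remark~\ref{rem:perturbation}). The next one answers the first. Here $\varphi$ is Euler's function, and $\Omega$ counts prime factors with multiplicity.

\begin{theorem}[Number of sum-distinct sets]\label{thm:count}
Fix $t\ge1$. As $n\to\infty$, the number $f(n,t)$ of sum-distinct sets $A$ satisfies
\[
f(n,t)\sim\frac{v+1}{2^{1+v(v+3)/2}}\Big(\prod_{p^e\|t'}\frac{\kappa(p)^e}{e!}\Big)\,n^{\Omega(t')-1}\,\varphi(N')\,2^{(v+1)n}.
\]
In particular, $f(n,t)=O_t(N^{2+v})$ if and only if $t'$ is $1$ or a prime.
\end{theorem}

We also prove the conjecture of Cambie, Gao, Kim and Liu.

\begin{theorem}[The modular Erd\H{o}s conjecture]\label{thm:third}
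Let $t\ge1$ and $n\ge C2^v\log(2t)$. Then every sum-distinct set $A$ contains a residue in $[N/3,2N/3]$.
\end{theorem}

All four theorems rest on the following inverse theorem, which does not require $t$ to be fixed.

\begin{theorem}[Doubling]\label{thm:doubling}
Let $1\le t<2^n$ and let $A$ be sum-distinct. There are a set $A_1\subseteq A$ with $|A\setminus A_1|\le C\log(2t)$ and an injection $A_1\to A$, $a\mapsto a^+$, such that $a^+\equiv\pm2a\pmod{N'}$ for all $a\in A_1$.
\end{theorem}

\subsection{Outline of the proof and organization of the paper}
The classification is obtained in three steps.

\smallskip
\textit{Step 1: Most elements are doubled modulo $N'$.} For a nontrivial character $\chi$, the product $\prod_{a\in A}(1+\chi(a))$ has modulus at most $t$. Following Ciprietti and Glaudo \cite{CG}, we write each factor as $(1-\chi(2a))/(1-\chi(a))$, so that the product telescopes along chains. We show that if $r$ factors survive, then the product is exponentially large in $r$ for some $\chi$. Riesz products were applied to products of binomials with dissociated exponents by Bourgain and Chang \cite{BC}. We control their higher-order terms by hypercontractivity, as Bedert does in \cite{B}. This step occupies Section~\ref{sec:doubling}.

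\smallskip
\textit{Step 2: There is a long chain modulo $N$.} For odd $t$ this follows at once from Step 1. For even $t$ the chains may be twisted by elements of order a power of $2$. If $N/2\notin A$, we show that a power series recording the twists is rational, which forces the twists to disappear. This is Section~\ref{sec:untwist}.

\smallskip
\textit{Step 3: One long chain determines the structure.} The subset sums of the chain form an interval, and translates of this interval nearly tile the group. They are therefore almost evenly spaced, which lets us lift $A$ to a group of rank one. This is Section~\ref{sec:lift}.

\smallskip
Section~\ref{sec:count} counts admissible sequences, and Section~\ref{sec:main} assembles the proofs. Step 2 uses compactness, so we obtain no explicit threshold for $n$ in Theorem~\ref{thm:even}.

\section{Notation and Preliminaries}

\subsection{Cyclic groups and characters}
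We write $\N=\{0,1,2,\dots\}$. Implied constants are absolute unless a subscript says otherwise.

We always assume $1\le t<2^n$ and set $h\coloneqq2^v$, so that $t=ht'$ and $N=hN'$. The group $G\coloneqq\Z/N\Z$ splits as $G'\oplus H$, with $|G'|=N'$ and $|H|=h$. Let $\pi:G\to G'$ be the projection.

If $A$ is sum-distinct, the set $M\coloneqq G\setminus\FS(A)$ has $t$ elements. For every nontrivial character $\chi$ of $G$,
\begin{equation}\label{eq:product}
\prod_{a\in A}(1+\chi(a))=-\sum_{x\in M}\chi(x),\qquad\text{hence}\qquad\prod_{a\in A}|1+\chi(a)|\le t.
\end{equation}
We will also use that a subgroup of order $q$ contains at most $\log_2q$ elements of $A$.

\subsection{Independent families}
Let $D$ be a finite family in an abelian group. For $\eta\in\Z^D$, we write $\eta\cdot D=\sum_{x\in D}\eta_xx$, and we let $|\eta|$ be the number of nonzero entries of $\eta$. A \emph{relation} is a vector $\eta\in\{-4,\dots,4\}^D$ with $\eta\cdot D=0$. We call $D$ \emph{independent} if its only relation is $0$.

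The hypercontractivity of the Poisson semigroup on the circle \cite{W}, applied in each variable, gives the following inequality.

\begin{theorem}\label{thm:hyper}
Let $F$ be a trigonometric polynomial on a torus $(\mathbb R/\Z)^D$ whose frequencies all have $\ell^1$-norm $w$. Then $\|F\|_4\le3^{w/2}\|F\|_2$.
\end{theorem}

\begin{corollary}\label{cor:progression}
Let $D$ be independent, let $g$ be a group element, and let $1\le J\le\ord(g)$. At most $3^w\sqrt{2J}$ integers $j\in[1,J]$ satisfy $jg=\eta\cdot D$ for some $\eta\in\{0,\pm1\}^D$ with $|\eta|=w$.
\end{corollary}
\begin{proof}
These integers are in bijection with a set $V$ of vectors $\eta$. By independence, $V+V$ injects into $\{2g,\dots,2Jg\}$. Let $F$ be the sum of the characters of the torus with frequencies in $V$. By Cauchy--Schwarz and Theorem~\ref{thm:hyper},
\[
|V|^4\le|V+V|\,\|F\|_4^4\le2J\cdot9^w|V|^2.\qedhere
\]
\end{proof}

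\subsection{Exact factorizations}
We need the following case of Haj\'os's theorem \cite{H}.

\begin{theorem}\label{thm:hajos}
If every element of a nontrivial finite abelian group is the sum of exactly one subset of $\{g_1,\dots,g_k\}$, then some $g_i$ has order $2$.
\end{theorem}

The other elements satisfy the same hypothesis in the quotient by $\langle g_i\rangle$. By induction, the elements can be ordered so that each one doubles the size of the subgroup generated by those before it.

\section{Carry systems and basic facts}

This section describes the sets that appear in the classification and proves that they are sum-distinct.

\begin{definition}\label{def:carry}
A \emph{tower} consists of an abelian group $\Gamma$, a homomorphism $\deg:\Gamma\to\Z$, and elements $b_0,\dots,b_{n-1},\gamma,\tau\in\Gamma$ with the following properties.
\begin{itemize}
\item $\deg\gamma=2^n$ and $\deg\tau=t$.
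\item The subgroups $\Gamma_i\coloneqq\langle b_i,\dots,b_{n-1},\gamma\rangle$, for $0\le i\le n$, satisfy $\Gamma_0=\Gamma$ and $[\Gamma_i:\Gamma_{i+1}]=2$.
\end{itemize}
Its \emph{carry sets} $K_i\subseteq\Gamma_i$ are $K_0\coloneqq\{\tau\}$ and
\[
K_{i+1}\coloneqq(K_i\cap\Gamma_{i+1})\cup\{e-b_i,\,e+b_i:\ e\in K_i\setminus\Gamma_{i+1}\}.
\]
The tower is a \emph{carry system} if all elements of $K_0,\dots,K_n$ have nonnegative degree. A set $A\subseteq G$ \emph{comes from} the system if some isomorphism $\Gamma/\langle\gamma+\tau\rangle\to G$ sends $\{b_0,\dots,b_{n-1}\}$ onto $A$.
\end{definition}

In a tower, the subset sums of the $b_i$ represent each class of $\Gamma/\langle\gamma\rangle$ exactly once. The carry sets do not change when $b_i$ is replaced by $-b_i$.

The kernel of $\deg$ is finite, so $[\Gamma:\langle u\rangle]$ is proportional to $\deg u$ whenever $\deg u>0$. Taking $u=\gamma$ shows that the two are equal.

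\begin{lemma}\label{lem:carry}
The following statements hold for every tower.
\begin{enumerate}
\item Let $S\subseteq\Gamma_k$ and $S_0\coloneqq\FS(\{b_0,\dots,b_{k-1}\})+S$. Then $S_0+\tau\subseteq S_0$ if and only if $S+e\subseteq S$ for all $e\in K_k$.
\item The tower is a carry system if and only if $\mathcal M\coloneqq\FS(\{b_0,\dots,b_{n-1}\})+\N\gamma$ satisfies $\mathcal M+\tau\subseteq\mathcal M$.
\item A set that comes from a carry system is sum-distinct and has $n$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S_k=S$ and $S_i=S_{i+1}\cup(b_i+S_{i+1})$ for $i<k$. The two parts of $S_i$ lie in different cosets of $\Gamma_{i+1}$. Hence translation by $e\in\Gamma_{i+1}$ maps $S_i$ into itself exactly when it maps $S_{i+1}$ into itself. Translation by $e\in\Gamma_i\setminus\Gamma_{i+1}$ maps $S_i$ into itself exactly when the translations by $e-b_i$ and $e+b_i$ both map $S_{i+1}$ into itself. Induction gives (1).

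Taking $k=n$ and $S=\N\gamma$, we see that $\mathcal M+\tau\subseteq\mathcal M$ if and only if $K_n$ has no element of negative degree. If $K_i$ has such an element, so does $K_{i+1}$. This proves (2).

Suppose that two different subsets have sums $s,s'$ congruent modulo $\gamma+\tau$. Since $s\ne s'$, we may assume $s=s'+k(\gamma+\tau)$ with $k\ge1$. By (2) we have $s-\gamma\in\mathcal M$, so $s$ differs from a subset sum by a positive multiple of $\gamma$. This is impossible, and (3) follows.
\end{proof}

\begin{remark}\label{rem:odd}
Let $t$ be odd. The kernel of $\deg$ embeds in $\Gamma/\langle\gamma\rangle$ and in $\Gamma/\langle\tau\rangle$, whose orders $2^n$ and $t$ are coprime. The image of $\deg$ contains $2^n$ and $t$. Thus $\deg$ identifies $\Gamma$ with $\Z$.

Then $\Gamma_i=2^i\Z$, and $b_i=\pm2^im_i$ with $m_i$ odd and positive, and $K_i=2^iT_i$. So, up to signs, carry systems are the same thing as $t$-admissible sequences.
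\end{remark}

\section{Doubling in sum-distinct sets}\label{sec:doubling}

In this section $A$ is sum-distinct, and we prove Theorem~\ref{thm:doubling}. We first extract independent families from $A$. The method is Pisier's random selection \cite{P}, which Hare and Yang \cite{HY} adapted to relations with bounded coefficients.

\begin{lemma}\label{lem:extract}
Every $A'\subseteq A$ with $|A'|=r$ has a subset of size at least $r/2000-v-5$ whose images under $\pi$ form an independent family.
\end{lemma}
\begin{proof}
Let $\E$ denote the average over the characters $\chi$ of $G'$, and write $\chi(\pi(a))=e^{i\theta_a}$.

Fix $g\in G$. The sum of $2^{-|\eta|}$ over all $\eta\in\{0,\pm1\}^{A'}$ with $\eta\cdot A'=g$ is $2^{-r}$ times the number of ordered pairs of subsets of $A'$ whose sums differ by $g$. Hence it is at most $1$. For $1\le j\le4$, the kernel of $j\pi$ has at most $3h$ elements. Therefore
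\[
\E\prod_{a\in A'}(1+s\cos j\theta_a)\le3h\qquad(0\le s\le1).
\]
Since $e^{sy}\le e^{s^2/2}(1+y\tanh s)$ for $|y|\le1$, we get
\[
\E\exp\Big(s\sum_{a\in A'}\cos j\theta_a\Big)\le3h\,e^{s^2r/2}\qquad(s\ge0).
\]
Let $q=1/400$. Summing over the relations $\eta$ of the family $(\pi(a))_{a\in A'}$, and using $1+y\le e^y$ and H\"older's inequality, we obtain
\[
\sum_\eta q^{|\eta|}=\E\prod_{a\in A'}\Big(1+2q\sum_{j=1}^4\cos j\theta_a\Big)\le3h\,e^{32q^2r}.
\]

Form $W\subseteq A'$ by keeping each element independently with probability $q/2$. Put $k=47q^2r+v+4$. The expected number of relations supported in $W$ with $|\eta|\ge k$ is at most $2^{-k}\cdot3h\,e^{32q^2r}\le3/16$. Moreover, $|W|\ge\lfloor r/800\rfloor$ with probability at least $1/2$. So some $W$ of this size supports no relation with $|\eta|\ge k$.

Among the relations supported in $W$, choose one with $|\eta|$ maximal, and remove its support from $W$. The remaining family is independent, because relations with disjoint supports can be added. It has at least $r/800-1-k\ge r/2000-v-5$ elements.
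\end{proof}

Choose $A_1\subseteq A$ of maximal size admitting an injection $a\mapsto a^+$ into $A$ with $\pi(a^+)=\pm2\pi(a)$. Let $r=|A\setminus A_1|$. Let $\alpha_1,\dots,\alpha_r$ be the values $\pi(a)$ for $a$ outside the image of the injection, and let $\beta_1,\dots,\beta_r$ be the values $2\pi(a)$ for $a\notin A_1$. By maximality,
\begin{equation}\label{eq:disjoint}
\alpha_i\ne\pm\beta_j\qquad\text{for all }i,j.
\end{equation}

We now expand the logarithm of the product in \eqref{eq:product}. For $g\in G'$ of order $q$, define a function on $G'$ by
\[
\ell_g\coloneqq\sum_{j=1}^qc_q(j)\one_{\{jg\}},\qquad c_q(j)\coloneqq\sum_{k\ge0}\Big(\frac1{j+kq}-\frac1{q+kq}\Big).
\]
We have $1/j-1/q\le c_q(j)\le1/j$ and $c_q(q)=0$. The sum $\sum_x\ell_g(x)\chi(x)$ equals $-\log(1-\chi(g))$ if $\chi(g)\ne1$, and it depends only on $q$ if $\chi(g)=1$. Set
\begin{align*}
\Phi&\coloneqq\frac12\sum_{a\in A}\big(\ell_{\pi(a)}+\ell_{-\pi(a)}-\ell_{2\pi(a)}-\ell_{-2\pi(a)}\big)\\
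&\phantom{:}=\frac12\sum_{i=1}^r\big(\ell_{\alpha_i}+\ell_{-\alpha_i}-\ell_{\beta_i}-\ell_{-\beta_i}\big).
\end{align*}
The function $\Phi$ is real and even, and $\Phi(0)=0$.

The elements $\pi(a)$ and $2\pi(a)$ have the same order. So the contribution of $a$ to $\sum_x\Phi(x)\chi(x)$ is $\log|1+\chi(\pi(a))|$ if $\chi(\pi(a))\ne1$, and it is $0<\log2$ otherwise. By \eqref{eq:product},
\begin{equation}\label{eq:upper}
\sum_{x\in G'}\Phi(x)\chi(x)\le\log t
\end{equation}
for every character $\chi$ of $G'$. This includes the trivial character, for which the sum is $0$.

The next two lemmas bound the mass of $\Phi$ on independent sets from above and from below.

\begin{lemma}\label{lem:riesz}
If $D\subseteq G'$ is independent and $0<\eps\le1/3$, then
\[
\sum_{x\in D}|\Phi(x)|\le\eps^{-1}\log t+64\eps r.
\]
\end{lemma}
\begin{proof}
Choose signs $\sigma_x$ with $\sigma_x\Phi(x)=|\Phi(x)|$. The Riesz product $\prod_{x\in D}(1+\eps\sigma_x\operatorname{Re}\chi(x))$ is nonnegative and has mean $1$. Averaging \eqref{eq:upper} against it gives
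\[
\eps\sum_{x\in D}|\Phi(x)|\le\log t+\sum_{\substack{\eta\in\{0,\pm1\}^D\\|\eta|\ge2}}(\eps/2)^{|\eta|}|\Phi(\eta\cdot D)|.
\]
Fix $g\in G'$. We use $\ell_g(jg)\le1/j$ for $1\le j\le\ord(g)$, and apply Corollary~\ref{cor:progression} to each range $2^k\le j<2^{k+1}$. This yields
\[
\sum_{|\eta|=w}\ell_g(\eta\cdot D)\le\sum_{k\ge0}2^{-k}3^w\sqrt{2^{k+2}}\le7\cdot3^w.
\]
Now $7\sum_{w\ge2}(3\eps/2)^w\le32\eps^2$, and $|\Phi|$ is at most half the sum of $4r$ functions $\ell_g$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:mobius}
There are an absolute constant $c>0$ and an independent set $D\subseteq G'$ such that $\sum_{x\in D}|\Phi(x)|\ge cr-O(\log2t)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extract}, there is an independent set $D_0$ among the $\alpha_i$ with $|D_0|\ge r/2000-O(\log2t)$. The values of $\Phi$ on $D_0$ may be small, since $\alpha_i$ may be a small multiple of several $\beta_j$. We remove this effect by a truncated M\"obius inversion.

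Let $\mu$ be the M\"obius function and let $P$ be a large integer. For a function $F$ on $G'$, define
\[
UF(x)\coloneqq\sum_{d\le P}\frac{\mu(d)}d\sum_{y:\,dy=x}F(y).
\]
If $g$ has order $q\ge P$, then
\[
U\ell_g=\sum_{m\le Pq}w(m)\one_{\{mg\}},\qquad w(m)=\sum_{\substack{dj=m\\d\le P,\ j\le q}}\frac{\mu(d)c_q(j)}d.
\]
For $m\le P$ we have $|w(m)-\one_{m=1}|\le P/q$. For every $m$ we have $|w(m)|\le2/\sqrt m$, because $m$ has at most $2\sqrt m$ divisors.

Let $J\le q$, and suppose that $k$ elements of $D_0$ have the form $\pm mg$ with $1\le m\le J$. Their subset sums are distinct, so $2^k\le2kJ+1$. Hence only $O(\log2J)$ integers $m\in[1,J]$ satisfy $mg\in\pm D_0$. We split the values of $m$ into $[1,P]$, dyadic pieces of $(P,q]$, and $(q,Pq]$, and obtain
\[
\sum_{x\in\pm D_0}\big|U\ell_g(x)-\one_{\{g\}}(x)\big|=O\Big(\frac{P^2}q+\frac{\log P}{\sqrt P}+\frac{P\log q}{\sqrt q}\Big).
\]
Fix absolute constants $P$ and then $q_0\ge P$ so that the left-hand side is at most $1/8000$ whenever $q\ge q_0$.

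If $q<q_0$, the left-hand side is $O(1)$. This happens for only $O(\log2t)$ of the $\alpha_i$ and $\beta_i$, since the corresponding elements of $A$ lie in a subgroup of order at most $h\cdot q_0!$. Together with \eqref{eq:disjoint}, this gives
\[
\sum_{x\in D_0}U\Phi(x)\ge\frac{|D_0|}2-\frac r{8000}-O(\log2t)\ge\frac r{8000}-O(\log2t).
\]

Since $G'$ is cyclic, each element has at most $d$ preimages under multiplication by $d$. So $\{y:dy\in D_0\}$ is a union of $d$ sets on which this multiplication is injective, and each of these sets is independent. Therefore $\sum_{x\in D_0}U\Phi(x)\le P\max_D\sum_{x\in D}|\Phi(x)|$, where $D$ ranges over the independent sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Combine Lemmas~\ref{lem:riesz} and~\ref{lem:mobius}, with $\eps=\min(1/3,c/128)$. This gives $r=O(\log2t)$.
\end{proof}

A \emph{twisted chain} of length $L$ is a sequence of distinct elements $a_0,\dots,a_{L-1}$ of $A$ with $\pi(a_{i+1})=\pm2\pi(a_i)$. For odd $t$, it is a chain up to signs.

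\begin{corollary}\label{cor:chains}
All but $O(L^2+L\log2t)$ elements of $A$ are the last term of a twisted chain of length $L$.
\end{corollary}
\begin{proof}
The map $a\mapsto a^+$ splits $A$ into $O(\log2t)$ paths and some cycles. Each path contains fewer than $L$ exceptions, and cycles of length at least $L$ contain none. The elements on cycles of length $k$ satisfy $(4^k-1)\pi(a)=0$. They lie in a subgroup of order at most $h4^k$, so there are at most $v+2k$ of them. We sum this over $k<L$.
\end{proof}

\section{Chains for even moduli}\label{sec:untwist}

If $N/2\in A$, we may add $N/2$ to any other element of $A$ without changing $\FS(A)$, so twisted chains need not contain long chains. We show that this is the only obstruction.

\begin{proposition}\label{prop:untwist}
Fix an even $t\ge2$ and $L\ge1$, and let $n$ be large. If $A$ is sum-distinct and $N/2\notin A$, then $A$ contains, up to signs, a chain of length $L$ that lies in $G'$.
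\end{proposition}
\begin{proof}
Suppose that there are counterexamples with $n\to\infty$. By Corollary~\ref{cor:chains}, after changing signs, each of them contains distinct elements $a_0,\dots,a_{s-1}$ with $\pi(a_i)=2^i\alpha$, where $s\to\infty$. Since $2^s\le h\ord(\alpha)$, the order of $\alpha$ also tends to infinity.

Let $\psi$ be a character of $G$ with kernel $G'$. For $S\subseteq G$ and $y\in G'$, put
\[
S^\psi(y)\coloneqq\sum_{x\in S,\ \pi(x)=y}\psi(x).
\]
Since $N/2\notin A$, the product in \eqref{eq:product} is nonzero for every faithful character of $G$. Taking one that agrees with $\psi$ on $H$, we find $y_0\in G'$ with $M^\psi(y_0)\ne0$. For $j\in\Z$ and $k\le s$, define
\[
u(j)\coloneqq M^\psi(y_0+j\alpha),\qquad f_k(j)\coloneqq\FS(A\setminus\{a_0,\dots,a_{k-1}\})^\psi(y_0+j\alpha).
\]
We identify sequences with two-sided formal series in $z$. Since $G^\psi=0$, we have
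\begin{equation}\label{eq:recurrence}
Q_kf_k=-u,\qquad Q_k\coloneqq\prod_{i<k}(1+\psi_iz^{2^i}),\qquad\psi_i\coloneqq\psi(a_i).
\end{equation}

The sequence $f_k$ has at most $h$ nonzero terms in any interval $(j_1-2^k,j_1]$. Indeed, a nonzero term at $j$ gives a subset of $A\setminus\{a_0,\dots,a_{k-1}\}$ with sum in $y_0+j\alpha+H$. Adding the $a_i$ selected by the binary digits of $j_1-j$ produces a subset of $A$ with sum in $y_0+j_1\alpha+H$. Different $j$ produce different subsets, and there are at most $h$ such subsets.

All the numbers $\psi_i$, $u(j)$ and $f_k(j)$ lie in a finite set depending only on $h$. We pass to a subsequence along which each of them is eventually constant, and keep the same names for the limits. Then \eqref{eq:recurrence} and the sparsity of $f_k$ hold for every $k$. Moreover $u(0)\ne0$. As $\ord(\alpha)\to\infty$, the limit $u$ has at most $t$ nonzero terms, all lying in some interval $[-R,R]$.

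By \eqref{eq:recurrence}, $f_k$ satisfies a homogeneous linear recurrence on $j<-R$. Its characteristic roots are roots of unity of order dividing $2^kh$. As $f_k$ is bounded, it has period $2^kh$ on this half-line. Therefore $g_k\coloneqq(1-z^{2^kh})f_k$ vanishes for $j<-R$. It has at most $2h$ nonzero terms among any $2^k$ consecutive ones, and
\[
Q_kg_k=-(1-z^{2^kh})u.
\]
Along a subsequence, $g_k$ converges termwise to a Laurent polynomial $g$ with at most $2h$ terms. In the limit we get $Qg=-u\ne0$, where
\[
Q=\prod_{i\ge0}(1+\psi_iz^{2^i})=\sum_{j\ge0}\theta(j)z^j.
\]

Thus $Q$ is rational. Its coefficients take finitely many values, so they are eventually periodic, say with period $q$. For every large $i$ there is $i'>i$ with $2^{i'}\equiv2^i\pmod q$, and then
\[
\psi_{i+1}=\theta(2^{i+1})=\theta(2^i+2^{i'})=\theta(2^i)\theta(2^{i'})=\psi_i^2.
\]
Each $\psi_i$ has order dividing $2^v$, so $\psi_i=1$ for all $i$ from some $i_0$ on. Hence, far along our sequence of counterexamples, $a_{i_0},\dots,a_{i_0+L-1}$ lie in $G'$ and form a chain. This is a contradiction.
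\end{proof}

\section{From a long chain to a carry system}\label{sec:lift}

We now show that one chain of length $O(\log2t)$ forces the whole set to come from a carry system. Below, the \emph{valuation} of an element of $G\setminus G'$ is the $2$-adic valuation of its residue modulo $h$.

\begin{proposition}\label{prop:lift}
Let $A$ be sum-distinct, and let it contain a chain $\{\alpha,\dots,2^{L-1}\alpha\}\subseteq G'$ with $2^L>8t^2$. If $t$ is even, assume that $A$ has at least two odd elements. Then:
\begin{enumerate}
\item $\alpha$ generates $G'$, and $A$ has an element of each valuation $0,\dots,v-1$;
\item $A$ comes from a carry system with $\gamma=2^L\tilde\alpha$ and $b_{n-L+j}=2^j\tilde\alpha$ for $0\le j<L$, where $\tilde\alpha$ is sent to $\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B$ be the complement of the chain in $A$. Put $S=\FS(B)$, $X=2^L$ and $Y=|S|=2^{n-L}$. The sets $s+\{0,\alpha,\dots,(X-1)\alpha\}$ with $s\in S$ are disjoint, and they miss only $t<X$ elements of $G$. So every coset of $\langle\alpha\rangle$ contains exactly $\lfloor\ord(\alpha)/X\rfloor$ elements of $S$. The index of $\langle\alpha\rangle$ thus divides $Y$, which forces $\langle\alpha\rangle=G'$.

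Each coset of $G'$ therefore contains $Y'\coloneqq Y/h$ elements of $S$ and $t'$ elements of $M$. In particular, $\prod_{b\in B}(1+\chi(b))=0$ for every nontrivial character $\chi$ of $G/G'$. Taking $\chi$ of order $2^{j+1}$ gives an element of $B$ of valuation $j$. This proves (1).

After multiplying by a unit, we may assume $\alpha\equiv1\pmod{N'}$. For $s\in S$, let
\[
s^*=s+(X+g(s))\alpha
\]
be the next element of $S$ in the direction $\alpha$. The gaps $g(s)$ are nonnegative, and they add up to $t'$ in each coset of $G'$. Since $Y'X=N'-t'$, we have
\begin{equation}\label{eq:step}
Y'(s^*-s)\equiv Y'g(s)-t'\pmod{N'}.
\end{equation}
Write $|x|_{N'}$ for the distance from $x$ to $N'\Z$. Summing \eqref{eq:step} over at most $Y'$ consecutive steps gives
\begin{equation}\label{eq:cluster}
|Y'(s-s')|_{N'}\le Y't'\qquad\text{for }s,s'\in S\text{ with }s\equiv s'\pmod h.
\end{equation}

We claim that
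\begin{equation}\label{eq:small}
|Ys|_{N'}\le2Yt<N'/4\qquad\text{for all }s\in S.
\end{equation}
The second inequality follows from $X>8ht$. For odd $t$, the first follows from \eqref{eq:cluster} with $s'=0$.

For even $t$, fix an odd $b\in B$. The set $B\setminus\{b\}$ still has an element of each valuation $0,\dots,v-1$, so its subset sums cover $\Z/h\Z$. Choose $s_j\in\FS(B\setminus\{b\})$ with $s_j\equiv jb\pmod h$ for $0\le j\le h$, taking $s_0=s_h=0$. Then \eqref{eq:cluster} applies to the pairs $s_j+b,\,s_{j+1}$. Since
\[
hb=\sum_{j<h}(s_j+b-s_{j+1}),
\]
we get $|Yb|_{N'}\le Yt'$, and then $|Ys_j|_{N'}\le2jYt'$ by induction. Each $s\in S$ is congruent modulo $h$ to some $s_j$ with $j<h$. Hence $|Ys|_{N'}\le(2h-1)Yt'$, which proves \eqref{eq:small}.

Let $e(s)$ be the integer of least absolute value congruent to $Ys$ modulo $N'$. By \eqref{eq:small}, we have $e(s+s')=e(s)+e(s')$ whenever $s,s',s+s'\in S$. By \eqref{eq:step}, \eqref{eq:small} and the bound $|Yg(s)-t|\le Yt$, we also have
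\begin{equation}\label{eq:exact}
e(s^*)=e(s)+Yg(s)-t.
\end{equation}

As $h$ divides $Y$ and $t$, the residue of $e(s)$ modulo $h$ depends only on the residue of $s$ modulo $h$. For even $t$ it follows that $e(s_{j+1})\equiv e(s_j)+e(b)\pmod h$, so this dependence is linear. In both cases, the Chinese remainder theorem gives an integer $\lambda\equiv Y\pmod{N'}$ such that
\[
e(s)\equiv\lambda s\pmod N\quad\text{for all }s\in S,\qquad Y\equiv\lambda\alpha\pmod N.
\]

We can now define the system. Let
\[
\Gamma\coloneqq\{(x,y)\in\Z\times G:\ x\equiv\lambda y\pmod N\},\qquad\deg(x,y)\coloneqq x,
\]
and set
\[
\tilde\alpha=(Y,\alpha),\qquad\tilde s=(e(s),s),\qquad\gamma=X\tilde\alpha,\qquad\tau=(N,0)-\gamma.
\]
The second projection identifies $\Gamma/\langle\gamma+\tau\rangle$ with $G$. As indices are proportional to degrees, $[\Gamma:\langle\tilde\alpha\rangle]=Y$. The elements $\tilde s$ are the subset sums of $\tilde B\coloneqq\{\tilde b:b\in B\}$, and \eqref{eq:exact} gives
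\begin{equation}\label{eq:closed}
\widetilde{s^*}+\tau=\tilde s+g(s)\tilde\alpha.
\end{equation}

The elements $\tilde s$ are distinct modulo $\tilde\alpha$. Otherwise, \eqref{eq:closed} would give $k\tau\in\langle\tilde\alpha\rangle$ for some $0<k<Y'$, and so $(kN,0)=j(Y,\alpha)$ for some integer $j$. This forces $N'\mid j$ and then $Y'\mid k$, a contradiction.

Hence Theorem~\ref{thm:hajos} applies to $\tilde B$ in $\Gamma/\langle\tilde\alpha\rangle$. We can order $\tilde B$ as $b_0,\dots,b_{n-L-1}$ so that, with $b_{n-L+j}=2^j\tilde\alpha$, we obtain a tower. Its set $\mathcal M$ is $\{\tilde s:s\in S\}+\N\tilde\alpha$. Since $s\mapsto s^*$ permutes $S$, equation \eqref{eq:closed} shows that $\mathcal M+\tau\subseteq\mathcal M$. By Lemma~\ref{lem:carry}(2), the tower is a carry system.
\end{proof}

For even $t$ we need to know that these systems are few.

\begin{lemma}\label{lem:rigid}
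In the setting of Proposition~\ref{prop:lift}, let $t$ be even and $N/2\notin A$. Change signs so that $\deg b_i\ge0$ for all $i$. Then:
\begin{enumerate}
\item $2^{n-i}b_i=m_i\gamma$ for some integers $0\le m_i\le t$;
\item $b_{i+1}=2b_i$ for all but at most $2t-2$ indices $i<n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that each $a\in A$ is congruent modulo $h$ to a combination of the other elements with coefficients in $\{0,\pm1\}$. This is clear if $A\setminus\{a\}$ contains all the valuations $0,\dots,v-1$. Otherwise $a$ is the only element of some valuation $j$, with $1\le j<v$.

If $x$ and $y$ have the same valuation $k<v-1$, then one of $x\pm y$ has valuation $k+1$. Starting from two odd elements, we can thus form a signed sum of valuation $j$ out of elements of smaller valuation. Its difference from $a$ is divisible by $2^{j+1}$. So this difference is, modulo $h$, a subset sum of elements of larger valuation.

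Next we show that $K_i\not\subseteq\Gamma_{i+1}$ for each $i<n$. If this failed, Lemma~\ref{lem:carry}(1) would show that
\[
S_0=\FS(\{b_0,\dots,b_{i-1}\})+\Gamma_{i+1}=\FS(\{b_j:j\ne i\})+\Z\gamma
\]
is a union of cosets of $\langle\gamma,\tau\rangle$. But $S_0$ is disjoint from $b_i+S_0$, and $\Gamma/\langle\gamma,\tau\rangle=G/G'=\Z/h\Z$. This contradicts the first claim.

We also show that no $K_i$ contains a nonzero element $e$ of degree $0$. If such an $e$ lies in $\Gamma_{i+1}$, then it lies in $K_{i+1}$. Otherwise both $e\pm b_i$ lie in $K_{i+1}$ and have degree $0$. One of them is nonzero, since $0,N/2\notin A$ implies $2b_i\ne0$. Continuing, we would reach a nonzero element of degree $0$ in $K_n\subseteq\Z\gamma$, which is absurd.

Since $2^{n-i}\Gamma_i\subseteq\Z\gamma$, all degrees in $\Gamma_i$ are multiples of $2^i$. Write $\deg b_i=2^im_i$, so that $2^{n-i}b_i=m_i\gamma$. Let $2^id_i>0$ be the largest degree in $K_i$. Each $e\in K_i\setminus\Gamma_{i+1}$ has $\deg e\ge\deg b_i$, and such an $e$ exists. Hence $m_i\le d_i$ and
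\[
t=d_0\ge d_1\ge\dots\ge d_n\ge1.
\]
This proves (1).

Suppose that $d_{i+1}=d_i$. An element of largest degree in $K_{i+1}$ must then be $e+b_i$, with $e\in K_i\setminus\Gamma_{i+1}$ and $\deg e=\deg b_i=2^id_i$. The element $e-b_i\in K_{i+1}$ has degree $0$, so $e=b_i$. Thus $b_i$ is an element of largest degree in $K_i$, and $2b_i$ is the only element of largest degree in $K_{i+1}$.

Consequently, $d_i=d_{i+1}=d_{i+2}$ implies $b_{i+1}=2b_i$. The sequence $(d_i)$ drops at most $t-1$ times, and (2) follows.
\end{proof}

\section{Counting admissible sequences}\label{sec:count}

In this section $t$ is odd. We view admissible sequences as walks in a finite directed graph. Its vertices are the sets $T_i\setminus\{0\}$ that arise from $t$-admissible sequences. From each vertex there is one edge for each allowed value of $m_i$.

If $e$ and $m$ are odd, one of $(e\pm m)/2$ is odd. So every vertex contains an odd number. All elements of a vertex are at most $t$, and hence $m_i\le t$. The value $m_i=1$ is always allowed.

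\begin{lemma}\label{lem:walks}
For large $n$, the number of $t$-admissible sequences of length $n$ is a polynomial in $n$. It has degree $\Omega(t)$ and leading coefficient $\prod_{p^e\|t}\kappa(p)^e/e!$.
\end{lemma}
\begin{proof}
The largest element of a vertex does not increase along an edge. If it stays the same, then it equals $m_i$, it is the only odd element, and all other elements are halved. Hence the only cycles are the loops $m_i=d$ at the singletons $\{d\}$.

We have $\gcd T_{i+1}=\gcd(\gcd T_i,m_i)$. So, when a walk leaves $\{d\}$, the gcd becomes a proper divisor of $d$. A walk starting at $\{t\}$ therefore meets at most $\Omega(t)+1$ singletons.

Deleting the loops from a walk leaves one of finitely many paths. A path with $s$ edges and $k$ singletons arises from $\binom{n-s+k-1}{k-1}$ walks of length $n\ge s$. So the count is eventually a polynomial of degree at most $\Omega(t)$.

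A path has $k=\Omega(t)+1$ exactly when it ends at $\{1\}$ and consecutive singletons on it have prime ratio. Division by $d/p$ identifies the paths from $\{d\}$ to $\{d/p\}$ with the paths from $\{p\}$ to $\{1\}$. Every long walk that leaves $\{p\}$ at its first step ends by looping at $\{1\}$. So the number of these paths is $\kappa(p)\ge1$.

The prime factors of $t$ can be ordered in $\Omega(t)!/\prod_{p^e\|t}e!$ ways. Each resulting path contributes $1/\Omega(t)!$ to the coefficient of $n^{\Omega(t)}$, and the formula follows.
\end{proof}

\begin{remark}\label{rem:perturbation}
A run of loops at one singleton gives a chain in $\{2^im_i\}$. An initial run at $\{t\}$ and a final run at $\{1\}$ join up to sign, because $2^n\equiv-t\pmod N$. So, by Theorem~\ref{thm:odd}, for odd $t>1$ all but $O_t(1)$ elements of a sum-distinct set lie, up to signs, in $\Omega(t)$ chains.

For prime $t$, every sum-distinct set is thus obtained from some $\{\pm\lambda2^i\}$ by changing $O_t(1)$ elements. This fails if $t$ has a divisor $1<d<t$. In that case, the admissible sequence with $m_i=d$ for $i<n/2$ and $m_i=1$ afterwards gives two maximal chains, each of length about $n/2$.
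\end{remark}

\section{Proofs of the Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The listed sets are sum-distinct by Lemma~\ref{lem:carry}(3) and Remark~\ref{rem:odd}.

Conversely, let $L$ be the least integer with $2^L>8t^2$. If $C$ is large, Corollary~\ref{cor:chains} shows that a sum-distinct set contains a chain of length $L$, up to signs. We conclude by Proposition~\ref{prop:lift} and Remark~\ref{rem:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
A set containing $N/2$ is sum-distinct exactly when (i) holds. A set with exactly one odd element is sum-distinct exactly when (ii) holds. Sets satisfying (iii) are sum-distinct by Lemma~\ref{lem:carry}(3).

Let $A$ be sum-distinct and satisfy neither (i) nor (ii). Then $N/2\notin A$. Since $2^n>N/2$, the set $A$ has an odd element, and hence at least two. Propositions~\ref{prop:untwist} and~\ref{prop:lift} give (iii), and Lemma~\ref{lem:rigid}(2) gives the last assertion.
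\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We treat odd $t$ first and then use induction on $v$.

\smallskip\noindent
\textbf{Step 1: $t$ is odd.} Fix $L$ with $2^L>8t^2$. Consider the triples formed by a unit $\lambda$, a choice of $n$ signs, and a $t$-admissible sequence whose last $L$ terms are $1$. By Lemma~\ref{lem:walks}, their number is
\[
(1+o(1))\,\varphi(N)\,2^n\,n^{\Omega(t)}\prod_{p^e\|t}\frac{\kappa(p)^e}{e!}.
\]
Each triple gives a sum-distinct set $A=\{\pm\lambda2^im_i\}$. Since $2^im_i\le2^{n-1}<N/2$ for all $i$, the triple is determined by $A$ and $\lambda$.

We have $\lambda2^{n-1}\in\pm A$, so each $A$ arises from at most $2n$ triples. By Proposition~\ref{prop:lift}, both solutions of $\lambda2^{n-1}=\pm a$ occur whenever $a$ is the last term of a twisted chain of length $L$. By Corollary~\ref{cor:chains}, every sum-distinct set thus arises from $2n-O_t(1)$ triples. This proves the formula for $v=0$.

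\smallskip\noindent
\textbf{Step 2: $t$ is even.} In Theorem~\ref{thm:even}, there are $2^{n-1}f(n-1,t/2)$ sets of type (i) and $(N/2)f(n-1,t/2)$ sets of type (ii). The number of sets of both types is $f(n-1,t/2)$ if $v=1$, and $(N/2)2^{n-2}f(n-2,t/4)$ if $v\ge2$.

By Lemma~\ref{lem:rigid}, a sum-distinct set of neither type is determined by:
\begin{itemize}
\item $n$ signs, and the image of $\gamma$ in $G$;
\item the at most $2t-1$ indices $i$ at which a chain starts;
\item for each such $i$, the integer $m_i\le t$ and the image of $b_i$ modulo $h$.
\end{itemize}
So there are $O_t(n^{2t}4^n)$ such sets.

Put $F(n,t)=f(n,t)/\big(n^{\Omega(t')-1}\varphi(N')2^{(v+1)n}\big)$. The sets of neither type contribute $o(1)$ to $F(n,t)$. Note that $t'$ and $N'$ do not change when $(n,t)$ is replaced by $(n-1,t/2)$. By induction on $v$, the quantity $F(n,2^vt')$ tends to a limit $c_v$, and
\[
c_v=2^{-v}c_{v-1}-2^{-2v-1}c_{v-2}\quad(v\ge1),\qquad c_{-1}=0.
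\]
The solution is $c_v=(v+1)2^{-v(v+3)/2}c_0$, as required.

The last assertion of the theorem follows from $N'/\log n\ll\varphi(N')\le N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Suppose that $A$ avoids $[N/3,2N/3]$. After changing signs, we may write $a/N=1/3-\delta_a$ with $0<\delta_a\le1/3$ for each $a\in A$. By the concavity of the cosine,
\[
|1+e^{2\pi ia/N}|=2\cos(\pi/3-\pi\delta_a)\ge1+3\delta_a\ge2^{3\delta_a}.
\]
So \eqref{eq:product} gives $3\sum_a\delta_a\le\log_2t$. Hence at most $2h\log_2t$ elements have $\delta_a\ge1/(6h)$.

Take $A_1$ from Theorem~\ref{thm:doubling}, and let $a\in A_1$. One of $a^+\mp2a$ lies in $H$. Therefore one of the numbers
\[
-\tfrac13+2\delta_a-\delta_{a^+},\qquad1-2\delta_a-\delta_{a^+}
\]
lies in $\frac1h\Z$. This is impossible if $\delta_a$ and $\delta_{a^+}$ are both less than $1/(6h)$. Indeed, in that case $|2\delta_a-\delta_{a^+}|$ is less than $1/(3h)$, the distance from $1/3$ to $\frac1h\Z$, and $0<2\delta_a+\delta_{a^+}<1/h$.

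Since $a\mapsto a^+$ is injective, it follows that $|A_1|\le4h\log_2t$. Thus $n=O(h\log2t)$, which contradicts the hypothesis when $C$ is large.
\end{proof}

\end{document}
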